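\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title[Discontinuity of straightening for the tricorn]
{A short proof of discontinuity of straightening for the tricorn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Inou's theorem that the baby tricorn-like set
centered at the airplane has a discontinuous straightening map. As in an
argument of Inou and Mukherjee, the obstruction is the fixed point index.
The proof needs no computer, no Fatou coordinates or Ecalle heights, and
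none of the structure theory of hyperbolic components of the tricorn.
\end{abstract}

\maketitle

\section{Introduction}

The Mandelbrot set, the connectedness locus of the family
$Q_c(z)=z^2+c$, contains small copies of itself. The homeomorphisms from
these copies onto the whole set are the \emph{straightening maps} of
Douady and Hubbard \cite{DH2}.

The anti-holomorphic family
\[
 f_c(z)=\bar z^2+c
\]
has the \emph{tricorn} $\cM^*$ as its connectedness locus
\cite{CHRS,Mi1}. Each parameter $c_0$ for which $0$ is periodic of odd
period greater than one is the center of a \emph{baby tricorn-like set}
$\cC(c_0)$, with a straightening map $\cC(c_0)\to\cM^*$. The definitions
are recalled in Sections~\ref{sec:rays} and~\ref{sec:ren}. Inou \cite{I}
showed that such a map can be discontinuous. His example is the
\emph{airplane} $c_*=-1.7548\ldots$, the real parameter for which $0$ has
period three. We prove his theorem in the following form.

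\begin{thm}\label{thm:main}
The straightening map $\chi:\cC(c_*)\to\cM^*$ is discontinuous at
uncountably many parameters. In particular, some baby tricorn-like set
has a discontinuous straightening map.
\end{thm}

More precisely, we follow a real-analytic curve $c(t)$ of parabolic
parameters of period three, starting at $c(0)=-7/4$. Let $\iota(t)$ be
the index of the parabolic point for $f_{c(t)}^6$, and let $\kappa(t)$ be
the corresponding index after straightening. Both functions are
real-analytic. They are different, because $\kappa\ge 1/2$ everywhere
while $\iota(0)=47/98$. But $\iota>1$ on an interval, and continuity of
$\chi$ would force $\kappa=\iota$ there.

The proof in \cite{I} uses the parabolic implosion results of Hubbard and
Schleicher \cite{HS} and rigorous numerical computation to show that an
``umbilical cord'' does not land. Inou and Mukherjee \cite{IM} removed
the computation and treated every odd period, by extending local
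conjugacies to global ones and applying the decomposition theory of
polynomials. We do not reprove these non-landing results or the extension
to all odd periods.

The closest earlier work, and the simplest earlier proof known to us, is
a second argument of Inou and Mukherjee for period three
\cite[\S8]{IM}. The idea that continuity forces equality of indices, and
the comparison of the index at $-7/4$ with its period one counterpart,
are theirs. They match parameters by critical Ecalle height. This rests
on the parametrization of parabolic arcs by quasiconformal deformation of
Ecalle cylinders \cite{MNS}, on the description of the components
bifurcating across these arcs \cite{HS,IM}, and on the behavior of $\chi$
on closures of hyperbolic components.

Our simplification is to do without the height and the theory built on
it. The curve $c(t)$ comes from the fact that a compact real algebraic
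curve closes up (Lemma~\ref{lem:arc}). Analyticity of $\kappa$ comes from
a general property of straightening (Lemma~\ref{lem:hol}). Because of the
bound $\kappa\ge1/2$, we never have to determine a value of $\chi$. Nor
do we use injectivity of $\chi$ or any description of its image. Apart
from the facts needed to define $\chi$, we quote only classical results.

\section{Tricorn and fixed point indices}

We use three standard facts; see \cite[\S\S8, 10, 12]{Mi2}. A fixed point
is called \emph{double} if its multiplicity is exactly two.

\smallskip
\noindent\emph{Fatou's theorem.}
The critical points of the polynomial $f_c^2(z)=(z^2+\bar c)^2+c$ are $0$
and the points of $f_c^{-1}(0)$. Each attracting cycle and each cycle of
attracting petals attracts one of them. So $f_c$ has at most one
attracting or parabolic cycle, and the orbit of $0$ converges to it. In
the parabolic case this orbit enters every attracting petal.

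\smallskip
\noindent\emph{Persistence of petals.}
Let $z$ be a double fixed point of a holomorphic map $F$. In the
coordinate $u=-2/(F''(z)(\zeta-z))$ the map is $u\mapsto u+1+O(1/u)$, so
a half-plane $\re u>R$ is an attracting petal. In a continuous family of
maps with a double fixed point, $R$ can be chosen locally constant. Hence
falling into the petal is an open condition on the point and the
parameter.

\smallskip
\noindent\emph{The index.}
The \emph{index} of a fixed point of $F$ is the residue of
$d\zeta/(\zeta-F(\zeta))$ there. It is a conformal invariant. It equals
$1/(1-\rho)$ if the multiplier is $\rho\neq1$, and $b/a^2$ for the germ
$\xi+a\xi^2+b\xi^3+\cdots$ with $a\ne0$. The indices of the fixed points
in $\C$ of a polynomial of degree at least two add up to zero. When a
fixed point splits under perturbation, the sum of the new indices is
close to the old index.

\smallskip
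Let $z$ have odd exact period $k$ under $f_c$. Its \emph{multiplier} is
$(f_c^{2k})'(z)=|\partial_{\bar z}f_c^k(z)|^2\ge0$. Suppose this equals
one. In a coordinate $\xi$ obtained by a translation and a rotation,
\[
 f_c^k(\xi)=\bar\xi+A\bar\xi^2+B\bar\xi^3+\cdots,
\]
and therefore
\begin{equation}\label{eq:ab}
 f_c^{2k}(\xi)=\xi+a\xi^2+b\xi^3+\cdots,\qquad
 a=2\re A,\quad b=2|A|^2+2\re B.
\end{equation}

\begin{lem}\label{lem:local}
In this situation the following hold.
\begin{enumerate}
 \item If $a\ne0$, the index $b/a^2$ is real. If also $k=1$, it is at
 least $1/2$.
 \item If $a=0$, then $b>0$.
\end{enumerate}
In particular, $z$ has multiplicity at most three as a fixed point of
$f_c^{2k}$.
\end{lem}

\begin{proof}
For $k=1$ we have $B=0$, so $b/a^2=|A|^2/(2(\re A)^2)\ge1/2$.

If $a=0$, there are at least two attracting directions at $z$. Near $z$,
the tail of the orbit of $0$ consists of two orbits of $f_c^{2k}$,
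interchanged by $f_c^k$. By Fatou's theorem there are exactly two
attracting directions, and $\xi\mapsto\bar\xi$ interchanges them. So
$b\neq0$, and the directions $b\xi^2<0$ are not real. Thus $b>0$.
\end{proof}

For real $c$ we have $f_c(z)=Q_c(\bar z)$ and $f_c^2=Q_c^2$. Recall two
classical facts about the period three window (see e.g.\ \cite{GF}).
The map $Q_c$ has an attracting $3$-cycle for $c_*\le c<-7/4$, and $-7/4$
is the only real parameter with a real $3$-cycle of multiplier $+1$.

\begin{lem}\label{lem:root}
Let $c=-7/4$. Then $p=\lim_{n\to\infty} Q_c^{3n}(0)$ has exact period
three, it is a double fixed point of $Q_c^3$, and
$\partial_cQ_c^3(p)\ne0$. Its index for $f_c^6$ is $47/98$.
\end{lem}

\begin{proof}
For every $c$, expansion gives
\[
 Q_c^3(z)-z=(z^2-z+c)\bigl(N_c(z)^2+(c+\tfrac74)(z^2+z+c)^2\bigr),
\]
where $N_c(z)=z^3+\frac12z^2+(c-\frac12)z-\frac c2-1$. Now let $c=-7/4$.
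The cubic $8N_c(w/2)=w^3+w^2-9w-1$ is irreducible over $\Q$. So the roots
of $N_c$ are simple and are not roots of $z^2\pm z+c$. They form a
$3$-cycle of double fixed points of $Q_c^3$, which attracts $0$, and
\[
 \partial_cQ_c^3(p)=(p^2-p+c)(p^2+p+c)^2\neq0.
\]

The other two fixed points of $Q_c^3$ have multipliers
$(1\pm2\sqrt2)^3=25\pm22\sqrt2$, so their indices add up to $6/49$. Hence
each point of the cycle has index $-2/49$ for $Q_c^3$. In the coordinate
$\xi=z-p$, the coefficients $A$ and $B$ are real and $B/A^2=-2/49$. By
\eqref{eq:ab}, $b/a^2=\frac12(1-\frac2{49})=\frac{47}{98}$.
\end{proof}

The next lemma also follows from the theory of parabolic arcs
\cite{HS,MNS}. We give a direct proof.

\begin{lem}\label{lem:arc}
There are an open interval $I\ni0$ and real-analytic maps $c,z:I\to\C$
with $(c(0),z(0))=(-7/4,p)$ such that:
\begin{enumerate}
 \item $z(t)$ has exact period three under $f_{c(t)}$, it is a double
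 fixed point of $F_t=f_{c(t)}^6$, and $f_{c(t)}^{3n}(0)\to z(t)$;
 \item the index $\iota(t)$ of $F_t$ at $z(t)$ is real-analytic and tends
 to $+\infty$ at the ends of $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z\subset\C^2=\R^4$ be the set of $(c,z)$ satisfying the three real
polynomial equations
\[
 \re(f_c^3(z)-z)=0,\qquad \im(f_c^3(z)-z)=0,\qquad
 |\partial_{\bar z}f_c^3(z)|^2=1.
\]
For such pairs the orbits of $0$ and $z$ are bounded, so $|c|,|z|\le2$
and $Z$ is compact. At $(-7/4,p)$, the Jacobian matrix with respect to
$(\re c,\im z,\re z)$ is triangular, with diagonal entries
$\partial_cQ_c^3(p)$, $-2$ and $2(Q_c^3)''(p)$. These are nonzero by
Lemma~\ref{lem:root}. So near this point $Z$ is a nonsingular curve
parametrized by $\im c$.

This branch closes up. Indeed, consider the same equations in $\C^4$, and
take the normalization of the irreducible curve through our point.
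Complex conjugation of $\C^4$ lifts to an anti-holomorphic involution of
this Riemann surface. Its fixed set is a closed real-analytic
one-dimensional submanifold. It lies over $Z$, and normalization is
proper, so it is a union of circles. We obtain a real-analytic loop
$(c,z):\R/\Z\to Z$ which passes through $(-7/4,p)$ only at $t=0$, and
along which $\im c$ changes sign at $t=0$.

The period of $z(t)$ is three except possibly at isolated values of $t$,
where it is one. At such a value three multiple fixed points of $F_t$
would merge, giving multiplicity at least six. But $F_t$ and $f_{c(t)}^2$
would have the same multiplicity there, which is at most three by
Lemma~\ref{lem:local}. So the period is always three.

Let $I$ be the component of $0$ in $\{t\in\R;\ F_t''(z(t))\ne0\}$. For
$t\in I$, exactly one $j\in\{0,1,2\}$ satisfies
$f_{c(t)}^{3n+j}(0)\to z(t)$. By persistence of petals, $j$ is locally
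constant, so $j=0$. This proves (1).

The function $\im c$ has another zero $t_1\in(0,1)$. Suppose $t_1\in I$.
Then $z(t_1)=\lim Q_{c(t_1)}^{3n}(0)$ is real, and the derivative of
$Q_{c(t_1)}^3$ there is $\pm1$. The value $-1$ gives
$F_{t_1}''(z(t_1))=0$, and the value $+1$ gives
$(c(t_1),z(t_1))=(-7/4,p)$. Both are excluded, so $t_1\notin I$. In the
same way $t_1-1\notin I$, and $I$ is bounded.

At an endpoint of $I$ we have $a=0$, hence $b>0$. So
$\iota=b/a^2\to+\infty$ there. Finally,
$\iota(t)=\frac23F_t'''(z(t))/F_t''(z(t))^2$ is real-analytic on $I$.
\end{proof}

\section{External rays and rational laminations}\label{sec:rays}

For $c\in\cM^*$, the \emph{external rays} of $f_c$ are those of the monic
polynomial $f_c^2$.

\begin{defn}[Baby tricorn-like sets]
The \emph{rational lamination} $\lambda(f_c)$ is the set of pairs of
angles in $\Q/\Z$ whose rays land together. If $0$ has odd period greater
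than one under $f_{c_0}$, the \emph{baby tricorn-like set} centered at
$c_0$ is
\[
 \cC(c_0)=\{c\in\cM^*;\ \lambda(f_c)\supset\lambda(f_{c_0})\}.
\]
\end{defn}

The following lemma serves only to check that our parameters lie in the
domain of $\chi$. It uses two results of Douady and Hubbard
\cite[Expos\'es VIII and X]{DH1} on monic polynomials. First, if all
critical points lie in attracting or parabolic basins, then every ray
lands, and the landing point is a continuous function from $\R/\Z$ onto
the Julia set. Second, suppose a rational ray lands at a point whose
orbit reaches a repelling cycle and avoids the critical points. Then its
landing point moves continuously under perturbation of the polynomial.

\begin{lem}\label{lem:member}
Let $\Lambda\ni c_*$ be a connected set of parameters, each having an
attracting or parabolic cycle of exact period at least three. Then
$\Lambda\subset\cC(c_*)$.
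\end{lem}

\begin{proof}
For $c\in\Lambda$, let $\gamma_c(\theta)$ be the landing point of the ray
of angle $\theta$. It is continuous in $\theta$. Let $\Theta$ be the set
of angles that reach $\{1/3,2/3\}$ under doubling. The rays of angles
$1/3$ and $2/3$ land at fixed points of $f_c^2$. These are not parabolic,
by Fatou's theorem, so they are repelling. Thus for $\theta\in\Theta$ and
large $k$, the point $\gamma_c(\theta)$ is a simple root of
$f_c^{2k+2}(z)=f_c^{2k}(z)$, and it depends continuously on
$c\in\Lambda$. For $\theta,\theta'\in\Theta$, the equality
$\gamma_c(\theta)=\gamma_c(\theta')$ therefore holds either everywhere or
nowhere on $\Lambda$.

Write $Q=Q_{c_*}$ and $\gamma=\gamma_{c_*}$. It remains to show that each
$(\theta,\theta')\in\lambda(f_{c_*})$ with $\theta\ne\theta'$ is a limit
of pairs in $\lambda(f_{c_*})\cap\Theta^2$. Since $Q$ is injective near
each point of its Julia set, $2\theta\ne2\theta'$, and the claim for
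$(2\theta,2\theta')$ implies the claim for $(\theta,\theta')$. So we may
assume that both angles are periodic. They have the same period, so
neither is $0$. After further doubling and relabeling,
$0<\theta<1/2<\theta'<1$.

The B\"ottcher coordinate of $Q$ commutes with the reflections in both
axes, so each ray stays in its own quadrant. Hence
$x=\gamma(\theta)=\gamma(\theta')$ is real. Moreover, a real landing
point $\gamma(\eta)$ has the sign of $\cos2\pi\eta$. The signs of the
first $k$ points of its orbit therefore determine $\pm\eta$ to within
$2^{-k}$. In particular $\theta'=-\theta$.

Put $L_-=[c_*,0]$ and $L_+=[0,Q(c_*)]$, so that $Q(L_-)=L_-\cup L_+$ and
$Q(L_+)=L_-$. As a real periodic point other than $\gamma(0)$, the point
$x$ lies in $L_-\cup L_+$. The fixed point $\alpha\in L_-$ has external
angles $1/3$ and $2/3$. Pull it back $k$ times along the itinerary of
$x$. This gives a real point $y$ with $Q^k(y)=\alpha$, such that $Q^j(y)$
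and $Q^j(x)$ have the same sign for $j<k$. Then
$y=\gamma(\eta)=\gamma(-\eta)$ for some $\eta\in\Theta$ with
$|\eta-\theta|\le2^{-k}$, as required.
\end{proof}

\section{Renormalizations}\label{sec:ren}

A \emph{polynomial-like map} is a proper holomorphic or anti-holomorphic
map $g:U'\to U$ of degree at least two between topological disks
$U'\Subset U$. Its filled Julia set $K(g)$ consists of the points that
never leave $U'$. It is connected exactly when it contains all critical
points. A \emph{hybrid equivalence} is a quasiconformal conjugacy
$\varphi$ between neighborhoods of filled Julia sets, with
$\bar\partial\varphi=0$ almost everywhere on the filled Julia set. By the
straightening theorem \cite{DH2,HS}, $g$ is hybrid equivalent to a
holomorphic or anti-holomorphic polynomial of the same degree. If $K(g)$
is connected, this polynomial is unique up to affine conjugacy.

For every $c\in\cC(c_*)$, the map $f_c^3$ has a \emph{renormalization},
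that is, a polynomial-like restriction $g$ of degree two around $0$ with
$K(g)$ connected. This fact is part of the definition of $\chi$; see
\cite[Theorem~D]{IK} and \cite[\S4]{I}.

The set $K(g)$, and hence the hybrid class, does not depend on the choice
of restriction (compare \cite[Theorem~7.1]{Mc}). We need this only when
the Fatou component $W\ni0$ satisfies $f_c^3(W)=W$. In that case
$g:W\to W$ has degree two, so $W$ is completely invariant under $g$ and
$\partial K(g)=\partial W$.

\begin{defn}[Straightening map]
For $c\in\cC(c_*)$, let $\chi(c)\in\cM^*$ be such that the
renormalization of $f_c$ is hybrid equivalent to $f_{\chi(c)}$.
\end{defn}

This determines $\chi(c)$ up to multiplication by a cube root of unity,
which is fixed in \cite{I} by a marking. Our proof works for any choice.

The next lemma is a form of the analytic dependence of straightening on
stable parameters, which goes back to \cite[Chapter~II]{DH2}. We prove it
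by the standard method of holomorphic motions. Recall that a holomorphic
motion over a disk extends to a holomorphic motion of $\C$ \cite{Sl}. The
extension consists of quasiconformal maps whose Beltrami coefficients
depend holomorphically on the parameter \cite{BR}.

\begin{lem}\label{lem:hol}
Let $F_t$ be polynomials depending holomorphically on $t$ near $t_0$. Let
$F_{t_0}:U'_{t_0}\to U$ be polynomial-like of degree $d$, where
$\partial U$ is a smooth Jordan curve containing no critical value of
$F_{t_0}$. Suppose that the perturbed restrictions $F_t:U_t'\to U$ have
connected filled Julia sets $K_t$. Then for $t$ near $t_0$ they are
hybrid equivalent to polynomials $G_t$ depending holomorphically on $t$,
by conjugacies $\varphi_t(z)$ continuous in $(t,z)$.
\end{lem}

\begin{proof}
Over a small disk around $t_0$, define a holomorphic motion $h_t$ as the
identity on $\C\setminus U$ and by $F_t\circ h_t=F_{t_0}$ on
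$\partial U'_{t_0}$. Extend it to the annulus in between. Since $F_t$ has
no critical point in $U_t'\setminus K_t$, repeated lifting gives a
holomorphic motion of $\C\setminus K_{t_0}$ onto $\C\setminus K_t$, with
$F_t\circ h_t=h_t\circ F_{t_0}$ on $U'_{t_0}\setminus K_{t_0}$. Extend it
once more, to all of $\C$. The last extension need not respect the
dynamics.

Let $\varphi$ be a hybrid equivalence from $F_{t_0}$ to a polynomial $G$.
Let $\nu_t$ be the Beltrami coefficient of $h_t\circ\varphi^{-1}$ on
$K(G)$, and zero elsewhere. It depends holomorphically on $t$. By
\cite{AB}, so does the normalized quasiconformal map $H_t:\C\to\C$ with
coefficient $\nu_t$. The map $\varphi_t=H_t\circ\varphi\circ h_t^{-1}$
satisfies $\bar\partial\varphi_t=0$ almost everywhere on $K_t$. Set
\[
 G_t=\begin{cases}
  \varphi_t\circ F_t\circ\varphi_t^{-1}&\text{near }\varphi_t(K_t),\\
  H_t\circ G\circ H_t^{-1}&\text{outside }\varphi_t(K_t).
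 \end{cases}
\]
The two formulas agree on the overlap. The map $G_t$ is proper and
quasiregular, and $\bar\partial G_t=0$ almost everywhere. So it is a
polynomial of degree $d$, hybrid equivalent to $F_t$ by $\varphi_t$. Its
coefficients are holomorphic in $t$, by Lagrange interpolation from
$G_t(H_t(w))=H_t(G(w))$ at $d+1$ points $w\notin K(G)$.
\end{proof}

\section{Discontinuous straightening map}

Let $c(t)$, $z(t)$, $F_t$ and $\iota(t)$ be as in Lemma~\ref{lem:arc}.
Lemma~\ref{lem:member} applies to
\[
 \Lambda_0=[c_*,-7/4]\cup c(I),
\]
so $\chi(c(t))$ is defined. Since $f_{c(t)}^{3n}(0)\to z(t)$, the point
$z(t)$ belongs to the filled Julia set of the renormalization. A hybrid
equivalence sends it to a fixed point $w(t)$ of $f_{\chi(c(t))}$.
Multiplicity is a topological invariant, so $w(t)$ is a double fixed
point of $f_{\chi(c(t))}^2$. By Fatou's theorem it is the only one of
multiplier one. Let $\kappa(t)$ be its index.

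\begin{lem}\label{lem:analytic}
The function $\kappa$ is real-analytic on $I$.
\end{lem}

\begin{proof}
Fix $t_0\in I$ and a renormalization $g:U'\to U$ of $f_{c(t_0)}$. After
shrinking $U$ slightly, we may assume that $\partial U$ is smooth and
avoids the critical values of $F_{t_0}$. Then $g^2$ is a polynomial-like
restriction of $F_{t_0}$ of degree four. Its critical points are $0$ and
the points of $g^{-1}(0)$, and they fall into the petal at $z(t_0)$.

The point $z(t)$ and the coefficients of $F_t$ extend holomorphically to
complex $t$ near $t_0$. By the identity theorem, $z(t)$ remains a double
fixed point. By persistence of petals, the critical points of the
perturbed restriction $F_t:U_t'\to U$ still fall into the petal without
leaving $U_t'$. So Lemma~\ref{lem:hol} applies.

The point $\varphi_t(z(t))$ is a double fixed point of $G_t$ and moves
continuously. For $t$ near $t_0$ it is therefore the only fixed point of
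$G_t$ inside some fixed small circle. Its index is
$\frac1{2\pi i}\oint d\zeta/(\zeta-G_t(\zeta))$ over that circle, which
is holomorphic in $t$.

For real $t$, the map $F_t:U'_t\to U$ is the second iterate of a
renormalization of $f_{c(t)}$. So $G_t$ is affinely conjugate to
$f_{\chi(c(t))}^2$, and this index is $\kappa(t)$.
\end{proof}

For real $\tau$, consider the derivative
\[
 T(t)=\frac{\partial}{\partial\tau}\Big|_{\tau=0}f_{c(t)+\tau}^6(z(t)).
\]
It is real-analytic in $t$, and $T(0)=2\,\partial_cQ_c^3(p)\neq0$ by
Lemma~\ref{lem:root}. The next lemma is a local version of the
bifurcation argument in \cite[\S3]{HS} and the index comparison in
\cite[Proposition~8.1]{IM}.

\begin{lem}\label{lem:equal}
If $\iota(t)>1$, $T(t)\ne0$ and $\chi$ is continuous at $c(t)$, then
$\kappa(t)=\iota(t)$.
\end{lem}

\begin{proof}
We drop $t$ from the notation and put $S=F''(z)/2\ne0$. For small real
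$\tau$,
\[
 f_{c+\tau}^6(z+\zeta)-(z+\zeta)
 =S\zeta^2+T\tau+O(|\zeta|^3+|\tau\zeta|+\tau^2).
\]
So the two fixed points of $f_{c+\tau}^6$ near $z$ satisfy
$S\zeta^2\sim-T\tau$ as $\tau\to0$. Their multipliers $\rho$ satisfy
$\rho-1\sim2S\zeta$, hence $(\rho-1)^2\sim-4ST\tau$. Fix the sign of
$\tau$ so that $-ST\tau$ is not a positive real number. Then for small
$\tau\neq0$ the multipliers are not real, and in particular the two
points are distinct.

The map $f_{c+\tau}^3$ permutes these two points. It fixes neither,
because a point of odd period has real multiplier. So they lie on one
cycle of period six, and their multipliers are complex conjugates
$\rho_\tau$ and $\bar\rho_\tau$. Adding their indices gives
\begin{equation}\label{eq:limit}
 \lim_{\tau\to0}\ 2\re\frac1{1-\rho_\tau}=\iota>1.
\end{equation}
The inequality $2\re\frac1{1-\rho}>1$ is equivalent to $|\rho|<1$. So the
cycle is attracting for all small $\tau$ of the chosen sign. Adding this
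segment of parameters to $\Lambda_0$, we get $c+\tau\in\cC(c_*)$ from
Lemma~\ref{lem:member}.

The orbit of $0$ under $f_{c+\tau}^3$ accumulates at two points of the
attracting cycle. They lie in the interior of the filled Julia set of the
renormalization, where a hybrid equivalence is conformal. Thus
$f_{\chi(c+\tau)}^2$ has two fixed points with multipliers $\rho_\tau$
and $\bar\rho_\tau$. By assumption $\chi(c+\tau)\to\chi(c)$. Since
$\rho_\tau\to1$, both points converge to $w$, the only fixed point of
$f_{\chi(c)}^2$ with multiplier one. As $w$ is double, no other fixed
point converges to it. So the sum of their indices tends to $\kappa$, and
\eqref{eq:limit} gives $\kappa=\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:local} and~\ref{lem:root},
\[
 \kappa(0)\ge\frac12>\frac{47}{98}=\iota(0).
\]
So the real-analytic function $(\kappa-\iota)T$ is nonzero at $0$, and
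its zeros in $I$ are isolated. By Lemma~\ref{lem:arc}, $\iota>1$ on some
open subinterval of $I$. By Lemma~\ref{lem:equal}, $\chi$ is
discontinuous at $c(t)$ for every $t$ in that subinterval other than
these zeros. Since $c(t)$ is real-analytic and not constant, this gives
uncountably many points of discontinuity.
\end{proof}

\end{document}
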